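# The groups of curves of noncommutative formal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartier's theory classifies commutative formal groups by their modules of curves. Here the classification is extended to noncommutative formal groups over any commutative ring, which answers a question of Hazewinkel. Homomorphisms of formal groups are the continuous homomorphisms of groups of curves that commute with the Verschiebung, homothety and Frobenius operators. The groups that occur are the reduced groups with reparametrizations in which the two bi-isobaric decomposition theorems hold. Over the integers and in positive characteristic no relations are needed: every reduced group functor with an action of the endomorphisms of the formal disc is the curve functor of a formal group. This holds precisely over the rings with no nonzero divisible additive subgroup.

**MSCS**: 14L05, 16T05, 05E05, 13F25

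**Key words and key phrases**: noncommutative formal group, Cartier theory, curve, divided power series, noncommutative symmetric functions, bi-isobaric decomposition, reparametrization, cross effect, Verschiebung, Frobenius.

## 1. Introduction.

Let $R$ be a commutative ring with unit element and let $G$ be a formal group over $R$. This always means a formal Lie group, possibly noncommutative and possibly of infinite dimension; see 2.2. Put

$$M=tR[[t]],\qquad M_n=t^nR[[t]].\tag{1.1}$$

A *curve* in $G$ is a point of $G$ with coordinates in $M$. The curves form a group $C(G)$, filtered by the normal subgroups $C_n(G)$ of curves that are trivial modulo $t^n$. Equivalently, a curve is a divided power series in the covariant Hopf algebra of $G$. The universal one is $z=1+Z_1t+Z_2t^2+\cdots$ in the Hopf algebra of noncommutative symmetric functions

$$NSymm=\mathbf Z\langle Z_1,Z_2,\dots\rangle,\qquad \mu(Z_n)=\sum_{i+j=n}Z_i\otimes Z_j,\quad Z_0=1.\tag{1.2}$$

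For commutative $G$ there are three theorems of Cartier [3, 8, 13, 16]. The first says that the curve functor is represented by a formal group. The second recovers homomorphisms from curves, and the third says which modules of curves occur. The noncommutative form of the first is the Ditters conjecture, that the dual of $NSymm$ is a polynomial ring, and proofs are in [9, 10]. Whether curves, with suitable operations, also classify noncommutative formal groups was asked in [10, 2.1] and again in [11, footnote 3]. This paper supplies the second and third theorems.

The simplest operations on curves are the *reparametrizations* $\gamma\mapsto\gamma(\varphi)$, $\varphi\in M$. They are endomorphisms of $C(G)$. Among them are the Verschiebung and homothety operators

$$\mathbf V_n\gamma=\gamma(t^n),\qquad [a]\gamma=\gamma(at),\quad a\in R.\tag{1.3}$$

Further operations come from the two bi-isobaric decomposition theorems [10, Theorems 3.5 and 3.22]. For curves $\gamma,\delta$ there are unique curves $\mathbf L_{a,b}(\gamma,\delta)$ and $\mathbf N_{a,b}(\gamma)$ such that

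$$\gamma(x)^{-1}\delta(y)^{-1}\gamma(x)\delta(y)=\prod_{a,b}\mathbf L_{a,b}(\gamma,\delta)(x^ay^b),\tag{1.4}$$

$$\gamma(x)^{-1}\gamma(y)^{-1}\gamma(x+y)=\prod_{a,b}\mathbf N_{a,b}(\gamma)(x^ay^b).\tag{1.5}$$

The products run over the coprime pairs of positive integers, ordered by $a+b$ and then by $a$. As Frobenius operators take

$$\mathbf F_1\gamma=\gamma,\qquad \mathbf F_n\gamma=\mathbf N_{1,n-1}(\gamma)\quad(n\ge2).\tag{1.6}$$

These need not be endomorphisms. Nevertheless Cartier's second theorem keeps its form.

**Theorem A.** *Let $G,H$ be formal groups over $R$. The homomorphisms $G\to H$ correspond bijectively to the continuous homomorphisms $C(G)\to C(H)$ that commute with all $\mathbf V_n$, $[a]$ and $\mathbf F_n$.*

To say which groups occur, two definitions are needed. A *group with reparametrizations* over $R$ is a group $C$ with normal subgroups $C=C_1\supset C_2\supset\cdots$ such that $C=\varprojlim C/C_n$, together with endomorphisms $\gamma\mapsto\gamma(\varphi)$, $\varphi\in M$, such that

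$$\gamma(t)=\gamma,\qquad(\gamma(\varphi))(\psi)=\gamma(\varphi\circ\psi),\qquad\gamma(\varphi)\in C_{mn}\ \text{ for }\gamma\in C_m,\ \varphi\in M_n.\tag{1.7}$$

In particular $\gamma(0)=1$. Morphisms are the continuous homomorphisms that commute with all reparametrizations. Following the commutative theory, call $C$ *reduced* if

- $\mathbf V_n$ induces an isomorphism $C/C_2\to C_n/C_{n+1}$ for every $n$, and
- $T=C/C_2$ is commutative, and the $[a]$ make it a projective $R$-module.

Call $C$ *isobaric* if for all $\gamma,\delta\in C$ there are elements $\mathbf L_{a,b}(\gamma,\delta),\mathbf N_{a,b}(\gamma)\in C$ for which (1.4) and (1.5) hold for all $x,y\in M$. The third theorem is a converse to the decomposition theorems.

**Theorem B.** *Over any commutative ring, $G\mapsto C(G)$ is an equivalence from the category of formal groups to the category of reduced isobaric groups with reparametrizations.*

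The inverse functor is given by generators and relations in section 3.

Over most rings of arithmetic interest one does not have to assume that the operations $\mathbf L_{a,b}$ and $\mathbf N_{a,b}$ exist. Define the *cross effects* $\gamma[\varphi_1,\dots,\varphi_k]\in C$ recursively by

$$\gamma(\varphi_1+\cdots+\varphi_k)=\prod_{\emptyset\ne S\subset\{1,\dots,k\}}\gamma[\varphi_S].\tag{1.8}$$

Here $\varphi_S$ is the subsequence indexed by $S$, and the subsets are ordered by $\sum_{j\in S}2^j$. Thus $\gamma[\varphi]=\gamma(\varphi)$ and $\gamma[\varphi,\psi]=\gamma(\psi)^{-1}\gamma(\varphi)^{-1}\gamma(\varphi+\psi)$. Call $C$ *smooth* if

$$\gamma[\varphi_1,\dots,\varphi_k]\in C_{n_1+\cdots+n_k}\quad\text{whenever }\varphi_j\in M_{n_j}.\tag{1.9}$$

This is only an estimate, and it becomes automatic if the coefficient ring is allowed to vary. A *reduced functor with reparametrizations* assigns to each commutative $R$-algebra $R'$ a reduced group with reparametrizations $\mathcal C(R')$ over $R'$. Maps of algebras are to induce, functorially, homomorphisms compatible with the filtrations and the reparametrizations. The induced map $T(R)\otimes R'\to T(R')$ is to be an isomorphism. The example to keep in mind is the curve functor $R'\mapsto G(tR'[[t]])$.

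**Theorem C.** *The following properties of $R$ are equivalent.*

*(i) The additive group of $R$ has no nonzero divisible subgroup.*

*(ii) Every reduced smooth group with reparametrizations over $R$ is isomorphic to the group of curves of a formal group.*

*(iii) Every reduced functor with reparametrizations over $R$ is isomorphic to the curve functor of a formal group.*

Property (i) holds for all rings of positive characteristic, all $p$-adically separated rings, and all Noetherian domains that do not contain $\mathbf Q$. Over these rings, then, formal groups are the same as reduced group functors with an action of the endomorphisms of the pointed formal disc. The Frobenius operators, the higher commutators and all relations among them are consequences.

Behind Theorem C is a result that has nothing to do with groups (Theorem 5.2). Under (i), a map $M^d\to R[[t]]$ that commutes with reparametrizations, and whose finite differences satisfy the analogue of (1.9), is given by a power series. Over $\mathbf Q$ this is false, as $(x,y)\mapsto\int x\,dy$ shows.

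**Acknowledgements.** The program of studying noncommutative formal groups through their curves is due to Ditters [5, 6]; see also [8, §38]. Decomposition (1.4) is due to Ditters and Shay, and (1.5) to Hazewinkel. The proof of Theorem A depends on the main theorem of [10]. Section 2 is elementary. Coordinates made from products of curves go back to Dieudonné, and testing identities on curves is the idea of Lazard's curve lemma [13]. Substitution maps and decompositions along rays are studied for Hasse–Schmidt derivations in [14, 15]. The recent extension [12] of Cartier theory to finite connected group schemes concerns commutative groups. Over a field there is a classification of formal moduli problems by partition Lie algebras [2], which is homotopical and not in terms of curves.

Theorem 5.2 is in the spirit of Boman's theorem [1]. Its counterpart over $\mathbf C$, where iterated integrals appear, is due to Chaput, Dos Santos Ferreira and Féray [4]. The cubes of the appendix are those of Host and Kra, used as in the Lazard–Leibman theory of polynomial maps; see [7, Appendix B]. I know of no earlier description of the groups of curves of noncommutative formal groups, and no earlier form of Theorem C even for commutative ones.

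## 2. Arcs, curves, and coordinates.

2.1. *Arcs and power series.*

Let $Y$ be an $R$-module. For $y\in Y[[t]]$ and $\varphi\in M$, write $y\circ\varphi$ for the result of substituting $\varphi$ for $t$, and likewise for tuples. A map $F:M^d\to Y[[t]]$ is *analytic* if $F(x)=\sum_uP_ux^u$ for some power series with coefficients $P_u\in Y$.

For a multi-index $u$ put $B=2|u|+2$ and $w_i=B^d+B^{i-1}$. For any map $F$ let $c_u(F)\in Y$ be the coefficient of $t^{u\cdot w}$ in $F(t^{w_1},\dots,t^{w_d})$.

2.1.1. **Lemma.** *(i) If $F$ is analytic then $P_u=c_u(F)$. In particular a power series is determined by its values at the points $(t^{m_1},\dots,t^{m_d})$.*

*(ii) If for every $K$ the map $F$ is congruent modulo $t^K$ to an analytic map, then $F$ is analytic.*

Proof. If $u'\cdot w=u\cdot w$ then $|u'|\le2|u|<B$. Comparing digits in base $B$ gives $u'=u$, which proves (i). For (ii), fix $K$ and take an analytic $F'$ congruent to $F$ modulo $t^{K'}$, $K'\ge K$. If $K'$ is large, then $c_u(F')=c_u(F)$ for all $|u|<K$. So $F(x)\equiv\sum c_u(F)x^u$ modulo $t^K$. ∎

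Let $T$ be a projective $R$-module. Choose a dual basis $e_i\in T$, $\lambda_i:T\to R$, indexed by a totally ordered set. Thus every $v\in T$ is a finite sum $\sum\lambda_i(v)e_i$. The elements of $tT[[t]]$ are called *arcs*. A linear map $\ell:R^d\to T$ induces a map $\ell:M^d\to tT[[t]]$. A map $F:tT[[t]]\to tT'[[t]]$ is *analytic* if it is continuous and every $F\ell$ is analytic.

Below, $A$ runs over the commutative nilpotent $R$-algebras (without unit).

2.1.2. **Lemma.** *Passing to the limit over $A=M/M_n$ is a bijection from natural transformations $T\otimes A\to T'\otimes A$ to analytic maps $tT[[t]]\to tT'[[t]]$.*

Proof. A natural transformation composed with $\ell$ is given by a power series, as one sees on generic points. Every element of $T\otimes A$ is in the image of some $\ell$. So 2.1.1(i) gives injectivity.

Conversely let $F$ be analytic and $x\in T\otimes A$. Take a finite set $J$ containing all $i$ with $\lambda_ix\ne0$, and let $\ell_J:R^J\to T$ be given by the $e_i$. Evaluate the series of $F\ell_J$ at $(\lambda_ix)_{i\in J}$. By 2.1.1(i) the result does not depend on $J$, and so it is natural in $A$. This transformation induces $F$ on polynomial arcs, hence on all arcs. ∎

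2.2. *Formal groups.*

A *formal group* over $R$ is a functor $G$ from commutative nilpotent $R$-algebras to groups whose underlying functor to sets is isomorphic to $A\mapsto T\otimes A$, with $T$ projective. For $T=R^d$ this is a $d$-dimensional formal group law up to change of coordinates. In coordinates the product of $x$ and $y$ is $x+y$ plus terms that involve both $x$ and $y$.

Put $C(G)=\varprojlim G(M/M_n)$. In coordinates $C_n(G)=t^nT[[t]]$, and $C(G)$ is a reduced group with reparametrizations. For $\gamma\in C(G)$ and $x\in A$, the substitution $t\mapsto x$ gives a point $\gamma(x)\in G(A)$.

As usual, the group law makes the divided power coalgebra on $T$ a cocommutative Hopf algebra $U(G)$. The group $G(A)$ consists of the group-like elements in $1+U(G)\otimes A$. So $C(G)$ is the group of divided power series in $U(G)$. The curves $\mathbf L_{a,b}(\gamma,\delta)$ and $\mathbf N_{a,b}(\gamma)$ are obtained by substituting the coefficients of $\gamma$ and $\delta$ in the universal noncommutative polynomials of [10, section 3]. In particular $C(G)$ is isobaric.

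2.3. *Coordinates on a reduced group.*

Let $C$ be a reduced group with reparametrizations such that

$$\gamma(\varphi+\psi)\equiv\gamma(\varphi)\gamma(\psi)\bmod C_{m+n}\qquad(\varphi\in M_m,\ \psi\in M_n).\tag{2.3.1}$$

This holds if $C$ is smooth. It also holds if $C$ is isobaric, by (1.5) with $x=\psi$, $y=\varphi$.

Apply (2.3.1) to $\gamma$, $\delta$ and $\gamma\delta$. It follows that $\gamma(\psi)$ and $\delta(\varphi)$ commute modulo $C_{m+n}$. Since $C$ is reduced, every element of $C_m$ is a convergent product $\prod_{j\ge m}\delta_j(t^j)$. Hence

$$[C_m,C_n]\subset C_{m+n}.\tag{2.3.2}$$

Identify $C_n/C_{n+1}$ with $T$ by means of $\mathbf V_n$. Choose $\gamma_i\in C$ with class $e_i$, and define

$$\kappa:tT[[t]]\to C,\qquad\kappa(x)=\prod_i\gamma_i(\lambda_ix).\tag{2.3.3}$$

The product is ordered, and it is finite modulo each $C_n$. Clearly $\kappa(x\circ\varphi)=\kappa(x)(\varphi)$.

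2.3.4. **Lemma.** *Let $y=y_nt^n+y_{n+1}t^{n+1}+\cdots$, and let $g\in C_n$ have class $y_n$. Then $\kappa(x+y)\equiv\kappa(x)g\bmod C_{n+1}$. The map $\kappa$ is bijective, and $\kappa(x)\equiv\kappa(x')\bmod C_n$ if and only if $x\equiv x'\bmod t^n$.*

Proof. By (2.3.1), $\gamma_i(\lambda_ix+\lambda_iy)\equiv\gamma_i(\lambda_ix)\gamma_i(\lambda_i(y_n)t^n)$ modulo $C_{n+1}$. The second factors are central modulo $C_{n+1}$, and their product has class $\sum\lambda_i(y_n)e_i=y_n$. The rest follows by successive approximation. ∎

In these coordinates the multiplication of $C$ becomes a continuous map

$$\Phi(x,y)=\kappa^{-1}(\kappa(x)\kappa(y)),\qquad\Phi(x\circ\varphi,y\circ\varphi)=\Phi(x,y)\circ\varphi.\tag{2.3.5}$$

2.3.6. **Proposition.** *(i) The functor $G\mapsto C(G)$, from formal groups to groups with reparametrizations, is fully faithful.*

*(ii) If $\Phi$ is analytic, it is the group law of a formal group $G$, and $\kappa:C(G)\to C$ is an isomorphism.*

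Proof. (i) For $C=C(G)$, formula (2.3.3) also defines natural maps $\kappa:T\otimes A\to G(A)$. Their linear part is the identity, so they are bijective, by successive approximation along the powers of $A$. Given a morphism $\theta:C(G)\to C(H)$, define a natural map $f:G\to H$ by

$$f(\kappa(x))=\prod_i(\theta\gamma_i)(\lambda_ix).$$

It induces $\theta$ on curves. By 2.1.2 it is a homomorphism, and it is the only one inducing $\theta$.

(ii) By 2.1.2, $\Phi$ comes from a natural operation on $T\otimes A$ that is associative with unit $0$. This operation is $x+y$ plus mixed terms, so inverses exist by successive approximation. The last statement follows from 2.3.4. ∎

## 3. The converse of isobaric decomposition.

Let $C$ be reduced and isobaric, and choose elements $\mathbf L_{a,b}(\gamma,\delta)$, $\mathbf N_{a,b}(\gamma)$. Let $A$ be a commutative $R$-algebra with $A^K=0$. Define $C\langle A\rangle$ as the group generated by symbols $\gamma\langle x\rangle$, $\gamma\in C$, $x\in A$, subject to

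$$(\gamma\delta)\langle x\rangle=\gamma\langle x\rangle\delta\langle x\rangle,\qquad\gamma\langle x\rangle=1\ \text{ for }\gamma\in C_K,\qquad\gamma(at^n)\langle x\rangle=\gamma\langle ax^n\rangle,\tag{3.1}$$

and to (1.4) and (1.5), written with angle brackets, for all $x,y\in A$. By (3.1), $\gamma\langle0\rangle=1$, so the products in these relations are finite.

3.2. **Lemma.** *Every element of $C\langle A\rangle$ has the form $\kappa\langle x\rangle=\prod_i\gamma_i\langle\lambda_ix\rangle$ with $x\in T\otimes A$.*

Proof. Let $\Gamma_n$ be the subgroup generated by the $\gamma\langle x\rangle$ with $x\in A^n$. Then $\Gamma_1=C\langle A\rangle$ and $\Gamma_K=1$. By (1.4), $\Gamma_n$ is normal and $\Gamma_n/\Gamma_{n+1}$ is central in $\Gamma_1/\Gamma_{n+1}$. By (1.5),

$$\gamma\langle x+y\rangle\equiv\gamma\langle x\rangle\gamma\langle y\rangle\bmod\Gamma_{n+1}\qquad(x\in A,\ y\in A^n).$$

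An element $\gamma\in C_2$ is congruent modulo $C_K$ to a product $\prod_{2\le m<K}\delta_m(t^m)$. So for $y\in A^n$ we have $\gamma\langle y\rangle=\prod\delta_m\langle y^m\rangle\in\Gamma_{n+1}$.

Hence $(\gamma,y)\mapsto\gamma\langle y\rangle$ induces a biadditive map $T\times A^n\to\Gamma_n/\Gamma_{n+1}$. It is balanced by (3.1), and so it gives a surjection $\beta:T\otimes A^n\to\Gamma_n/\Gamma_{n+1}$. For $x\in T\otimes A$ and $y\in T\otimes A^n$ the displayed congruence gives

$$\kappa\langle x+y\rangle\equiv\kappa\langle x\rangle\beta(y)\bmod\Gamma_{n+1}.$$

By induction on $n$, every element is congruent to some $\kappa\langle x\rangle$ modulo $\Gamma_n$. Take $n=K$. ∎

3.3. **Theorem.** *A reduced isobaric group $C$ is isomorphic to $C(G)$ for a formal group $G$, and $\gamma\langle x\rangle\mapsto\gamma(x)$ is an isomorphism $C\langle A\rangle\to G(A)$.*

Proof. Let $\mathfrak m$ be the ideal $(x_1,\dots,x_d)$ of $R[x_1,\dots,x_d]$, and put $A=\mathfrak m/\mathfrak m^K$. For $f\in\mathfrak m$ consider the map

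$$M^d\to C/C_K,\qquad x\mapsto\gamma(f(x)).$$

By (2.3.1) it depends only on the class of $f$ in $A$. These maps satisfy the defining relations of $C\langle A\rangle$. So they give a homomorphism from $C\langle A\rangle$ to the group of all maps $M^d\to C/C_K$.

Let $\ell_1,\ell_2:R^d\to T$ be linear maps, regarded as elements of $T\otimes A$. By 3.2 there is a $T$-valued polynomial $P$ with $\kappa\langle\ell_1\rangle\kappa\langle\ell_2\rangle=\kappa\langle P\rangle$. Applying the homomorphism and 2.3.4 gives

$$\Phi(\ell_1x,\ell_2x)\equiv P(x)\bmod t^K\qquad\text{for all }x\in M^d.$$

As $K$ is arbitrary, $\Phi$ is analytic by 2.1.1(ii). So $C\cong C(G)$ by 2.3.6(ii).

By 2.1.1(i), the identities (1.4) and (1.5) for the chosen elements now hold for indeterminates $x,y$. So for any $A$ there is a homomorphism $C\langle A\rangle\to G(A)$ as stated. The composite $T\otimes A\to C\langle A\rangle\to G(A)$ is bijective, and the first map is onto by 3.2. Hence the second is bijective. ∎

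Together with 2.2 and 2.3.6(i), this proves Theorem B.

3.4. **Comment.** The group $C\langle A\rangle$ takes the place of the tensor product with the formal Witt group in the commutative theory [16]. No identity in three variables, such as a Jacobi identity for the $\mathbf L_{a,b}$, has to be imposed. Such identities can be tested on arcs, where they follow from the axioms for $C$.

## 4. Verschiebung, homotheties, and Frobenius.

Here is the result from [10] that is needed. For a Lyndon word $\alpha$ over the positive integers let $g(\alpha)$ be the gcd of its letters. If $\alpha$ has length at least two, write $\alpha=\alpha'\alpha''$, where $\alpha''$ is its smallest proper tail. Define curves in $NSymm$ by

$$d_{[n]}=z,\qquad d_\alpha=\mathbf L_{g(\alpha')/g(\alpha),\,g(\alpha'')/g(\alpha)}(d_{\alpha'},d_{\alpha''}),\qquad f_\alpha=\mathbf F_{g(\alpha)}d_\alpha.\tag{4.1}$$

By [10, Theorem 3.22(iv)], the coefficient of $t$ in $\mathbf F_nz$ is the Newton primitive $P_n(Z)$. So the coefficient of $t$ in $f_\alpha$ is $P_\alpha=P_{g(\alpha)}(d_\alpha)$. By [10, Theorem 4.24], the $P_\alpha$ form a basis over $\mathbf Z$ of $\operatorname{Prim}(NSymm)$.

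For a curve $\gamma$ in a formal group, let $f_\alpha(\gamma)$ be defined by (4.1) with $\gamma$ in place of $z$.

4.2. **Lemma.** *For each $\varphi\in M$ there are $a_{m,\alpha}\in R$, finitely many nonzero for each $m$, such that for all formal groups $G$ over $R$ and all $\gamma\in C(G)$*

$$\gamma(\varphi)=\prod_{m\ge1}\prod_\alpha\mathbf V_m[a_{m,\alpha}]f_\alpha(\gamma).\tag{4.3}$$

*The inner products are taken in any fixed order.*

Proof. Let $\Lambda=\mathbf Z[b_1,b_2,\dots]$ and $\beta=\sum b_nt^n$. As $\Lambda$ is flat, the $P_\alpha$ form a $\Lambda$-basis of the primitives of $NSymm\otimes\Lambda$.

If a curve in this Hopf algebra is $1$ modulo $t^m$, its coefficient of $t^m$ is primitive, say $\sum_\alpha b_{m,\alpha}P_\alpha$. Dividing the curve on the left by $\prod_\alpha f_\alpha(b_{m,\alpha}t^m)$ leaves a curve that is $1$ modulo $t^{m+1}$. Starting from $z(\beta)$ this gives

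$$z(\beta)=\prod_m\prod_\alpha f_\alpha(b_{m,\alpha}t^m).$$

Apply the ring homomorphism $NSymm\otimes\Lambda\to U(G)$ that takes $z$ to $\gamma$ and $\beta$ to $\varphi$. ∎

4.4. **Theorem.** *A continuous homomorphism $\theta:C(G)\to C(H)$ that commutes with all $\mathbf V_n$, $[a]$ and $\mathbf F_n$ commutes with all reparametrizations.*

Proof. Put $x=t^m$ and $y=t^n$ in (1.4), and apply $\theta$. Since $\theta$ commutes with the Verschiebung operators, the two series

$$\prod(\theta\mathbf L_{a,b}(\gamma,\delta))(x^ay^b),\qquad\prod\mathbf L_{a,b}(\theta\gamma,\theta\delta)(x^ay^b)$$

in $U(H)[[x,y]]$ agree at all points $(t^m,t^n)$. By 2.1.1(i) they are equal. The factors of such a product are determined by it, by recursion on the degree, because each monomial $x^uy^v$ with $u,v\ge1$ is a power of exactly one $x^ay^b$.

So $\theta$ commutes with the $\mathbf L_{a,b}$. Therefore $\theta f_\alpha(\gamma)=f_\alpha(\theta\gamma)$, and (4.3) finishes the proof. ∎

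Homomorphisms of formal groups commute with all the operations. So Theorem A follows from 4.4 and 2.3.6(i).

4.5. **Comments.** Any curve in $NSymm$ with first coefficient $P_n(Z)$ could serve to define $\mathbf F_n$; nothing else about (1.6) was used. The Frobenius operators cannot be left out. Over the field of two elements, $\mathbf V_3$ on the curves of the additive group commutes with all $\mathbf V_n$ and $[a]$, but it does not come from an endomorphism.

## 5. Maps that commute with reparametrizations.

Let $Y$ be an $R$-module and $F:M^d\to Y[[t]]$ a map. Write $\Delta_hF(x)=F(x+h)-F(x)$. Call $F$ *smooth* if for all $k\ge1$ and $x\in M^d$

$$\Delta_{h_1}\cdots\Delta_{h_k}F(x)\in t^{n_1+\cdots+n_k}Y[[t]]\qquad\text{whenever }h_j\in(M_{n_j})^d.\tag{5.1}$$

Call $F$ *invariant* if $F(x\circ\varphi)=F(x)\circ\varphi$ for all $\varphi\in M$ with lowest coefficient $1$. Analytic maps have both properties. For (5.1), observe that the left side is then a power series in $x,h_1,\dots,h_k$ that vanishes when any $h_j$ does.

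5.2. **Theorem.** *Suppose that no nonzero submodule of $Y$ is divisible as an Abelian group. Then every smooth invariant map $M^d\to Y[[t]]$ is analytic.*

Two lemmas come first.

5.3. **Lemma.** *Let $E_0,E_1,\ldots\in Y[[t]]$ be such that $\sum_bE_bt^{bm}\equiv0\bmod t^K$ for all $m\ge1$. Then $E_a\equiv0\bmod t^{K-2a\lceil\sqrt K\rceil}$ for every $a$ for which the exponent is positive.*

Proof. Put $s=\lceil\sqrt K\rceil$; we may assume $a<s$. Let $\sigma$ be the shift $m\mapsto m+1$ on sequences. Apply the operator $\prod_{b<s,\,b\ne a}(\sigma-t^b)$ to the given sequence and evaluate at $m=s$. The terms with $b<s$, $b\ne a$ are killed, and those with $b\ge s$ are divisible by $t^{s^2}$. So

$$E_a\,t^{as}\prod_{b<s,\,b\ne a}(t^a-t^b)\equiv0\bmod t^K.$$

The product is a unit of $\mathbf Z[[t]]$ times $t^c$ with $c\le as$. ∎

The next lemma is the main step. Modulo $p$, a substitution close to the identity hardly moves $t^q$ when $q$ is a large power of $p$. So one argument of $F$ can be varied by substitutions while the others stay fixed.

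5.4. **Lemma.** *Let $pY=0$ for a prime $p$, and let $F:M^{d-1}\times M\to Y[[t]]$ be smooth and invariant. For every $y\in M^{d-1}$ and $K\ge2$ there is a polynomial $P$ with coefficients in $Y[[t]]$ such that $F(y,x)\equiv P(x)\bmod t^K$ for all $x\in M$.*

Proof. Put

$$q=p^e,\qquad W=Kq,\qquad k=\lceil\sqrt W\rceil,\qquad r=kp+K.$$

Since $r$ grows like $\sqrt q$, we can choose $e$ so large that $2Kr<q$. Let $\tilde y=y\circ t^q$, and let $H(x)$ be the class of $F(\tilde y,x)$ modulo $t^W$.

*Step 1: $H$ commutes with substitutions close to the identity.* Since $pY=0$, we have $\Delta_{p^mh}=\Delta_h^{p^m}$. So (5.1) gives

$$F(\xi+p^mh)\equiv F(\xi)\bmod t^{p^mn}\qquad(\xi\in M^d,\ h\in(M_n)^d).\tag{5.5}$$

In particular $H(x)$ depends only on $x$ modulo $p^WM$.

Let $\varphi=t+\psi$ with $\psi\in M_K$. If $1\le i\le q$ and $p^j$ is the exact power of $p$ in $i$, then $p^{e-j}$ divides $\binom qi$ and $\psi^i\in M_{Kp^j}$. So $\varphi^q-t^q$ lies in the ideal

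$$\sum_{m=0}^ep^mM_{W/p^m}$$

of $R[[t]]$. So do the components of $\tilde y\circ\varphi-\tilde y=y\circ\varphi^q-y\circ t^q$, since they are multiples of $\varphi^q-t^q$. By (5.5), replacing $\tilde y$ by $\tilde y\circ\varphi$ does not change $F$ modulo $t^W$. Invariance now gives

$$H(x\circ\varphi)=H(x)\circ\varphi\qquad(\varphi\in t+M_K).\tag{5.6}$$

*Step 2: $H$ is polynomial near certain arcs.* Let $h\in\mathbf Z[t]$ have lowest term $t^N$, where $N\le kp+1$ is prime to $p$. The claim is that $u\mapsto H(h+t^ru)$, $u\in R[[t]]$, is given by a polynomial with coefficients in $Y[[t]]$.

As $K\ge2$, Taylor expansion gives

$$h(t+t^K\omega)=h(t)+t^{N+K-1}\bigl(N\omega+t\rho(t,\omega)\bigr),\qquad\rho\in\mathbf Z[t,\omega].$$

Choose an integer $N'$ with $NN'\equiv1\bmod p^W$. Note that $r\ge N+K-1$. The equation

$$\omega=N'\bigl(t^{r-N-K+1}U-t\rho(t,\omega)\bigr)$$

has a solution $\omega(t,U)\in\mathbf Z[U][[t]]$, found by iteration. For $u\in R[[t]]$ put $\varphi_u=t+t^K\omega(t,u)$. Then $h\circ\varphi_u\equiv h+t^ru$ modulo $p^WM$. So by Step 1

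$$H(h+t^ru)=H(h)\circ\varphi_u.$$

Modulo $t^W$ the series $H(h)\circ(t+t^K\omega(t,U))$ is a polynomial in $U$. This proves the claim.

*Step 3: $H$ is polynomial near zero.* Put $h_j=t^{jp+1}$ for $j=1,\dots,k$. The exponents add up to at least $k^2\ge W$, so $\Delta_{h_1}\cdots\Delta_{h_k}H=0$. That is,

$$H(x)=-\sum_{S\ne\emptyset}(-1)^{|S|}H\Bigl(x+\sum_{j\in S}h_j\Bigr).$$

Step 2 applies to each $\sum_{j\in S}h_j$. So there are finitely many $E_a\in Y[[t]]$ with

$$F(\tilde y,t^ru)\equiv\sum_aE_au^a\bmod t^W\qquad\text{for all }u\in R[[t]].\tag{5.7}$$

*Step 4: descent.* For $x\in M$ take $u=t^{-r}(x\circ t^q)$ in (5.7). It is divisible by $t^{q-r}$ and $q-r>q/2$. So the terms with $a\ge2K$ vanish modulo $t^W$, and invariance gives

$$F(y,x)\circ t^q\equiv\sum_{a<2K}E_at^{-ar}(x\circ t^q)^a\bmod t^{Kq}.$$

Apply the operator $\pi(\sum v_nt^n)=\sum v_{qn}t^n$ on Laurent series. It satisfies $\pi(E\cdot(x\circ t^q)^a)=\pi(E)x^a$. The result is

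$$F(y,x)\equiv\sum_{a<2K}\pi(E_at^{-ar})\,x^a\bmod t^K.$$

Because $ar<q$, the coefficients $\pi(E_at^{-ar})$ lie in $Y[[t]]$. ∎

5.8. **Proof of Theorem 5.2.** First let $pY=0$, and use induction on $d$. For $d=0$, $F$ is a series with $F=F\circ t^2$, hence a constant.

Let $d\ge1$ and fix $y\in M^{d-1}$. By 5.3, the coefficient of $x^a$ in the polynomial of 5.4 converges $t$-adically as $K\to\infty$, say to $D_a(y)$. Thus

$$F(y,x)=\sum_{a\ge0}D_a(y)x^a\qquad(x\in M).$$

By induction it suffices to show that each $D_a:M^{d-1}\to Y[[t]]$ is invariant and smooth.

Let $\varphi$ have lowest coefficient $1$, and put $E_a=D_a(y\circ\varphi)-D_a(y)\circ\varphi$. Invariance of $F$ at $x=t^m$ gives $\sum_aE_a\varphi^{am}=0$ for all $m$. Now $\varphi$ is a unit times a power of $t$. So the first nonzero $E_a$, if there were one, would be divisible by every $\varphi^m$. Hence $D_a$ is invariant.

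Next put $E_a=\Delta_{h_1}\cdots\Delta_{h_k}D_a(y)$, where $h_j\in(M_{n_j})^{d-1}$, and put $n=\sum n_j$. Apply (5.1) to $F$ at $(y\circ t^m,x)$, with the increments $(h_j\circ t^m,0)$. By the invariance just proved this reads

$$\sum_a(E_a\circ t^m)x^a\equiv0\bmod t^{mn}\qquad(x\in M).$$

By 5.3, $E_a\circ t^m$ is divisible by $t$ to the power $mn-2a\lceil\sqrt{mn}\rceil$. For large $m$ this exponent exceeds $m(n-1)$, so $t^n$ divides $E_a$. Hence $D_a$ is smooth, and the case $pY=0$ is done.

In general, subtract $\sum c_u(F)x^u$ from $F$. We may then assume that all $c_u(F)$ vanish, and have to show that $F=0$. Let $Y'\subset Y$ be the submodule generated by all coefficients of all values of $F$. For each prime $p$, the induced map $M^d\to(Y'/pY')[[t]]$ is smooth and invariant. So it is analytic, and it is zero by 2.1.1(i). Therefore $Y'=pY'$ for all $p$. So $Y'$ is divisible, and $Y'=0$. ∎

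## 6. Classification without relations.

A cross effect is trivial if one of its arguments $\varphi_j$ is zero. Indeed, by induction on $k$, the factors of (1.8) with $j\in S$ are trivial, except possibly the last. The factors with $j\notin S$ already multiply to the left side.

6.1. **Lemma.** *If $\mathcal C$ is a reduced functor with reparametrizations, then every $\mathcal C(R')$ is smooth. In particular $C(G)$ is smooth for every formal group $G$.*

Proof. Choose $e_i,\lambda_i,\gamma_i$ over $R$. Since $\mathcal C(R')$ is reduced, each of its elements is uniquely of the form

$$\prod_{n\ge1}\prod_i\gamma_i(\lambda_i(v_n)t^n),\qquad v_n\in T\otimes R'.$$

The coordinates $v_n$ are natural in $R'$. The $m$-th step of the filtration is given by $v_1=\cdots=v_{m-1}=0$, and $[b]$ multiplies $v_n$ by $b^n$.

Let $\gamma\in\mathcal C(R')$. By naturality it suffices to check (1.9) for $\varphi_j=\sum_{m\ge n_j}b_{j,m}t^m$ with indeterminate coefficients. The coordinate $v_n$ of $\gamma[\varphi_1,\dots,\varphi_k]$ is then a polynomial in the $b_{j,m}$. Applying $[b]$, with $b$ a further indeterminate, shows that it is homogeneous of weight $n$ if $b_{j,m}$ has weight $m$. It vanishes when any $\varphi_j$ is set to zero. So each of its monomials contains some $b_{j,m}$ for every $j$. Hence $v_n=0$ for $n<\sum n_j$. ∎

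6.2. **Theorem.** *Suppose that the additive group of $R$ has no nonzero divisible subgroup. Then statements (ii) and (iii) of Theorem C hold.*

Proof. Let $C$ be reduced and smooth. For linear maps $\ell_1,\ell_2:R^d\to T$, the map $x\mapsto\Phi(\ell_1x,\ell_2x)$ is invariant by (2.3.5). It is smooth by Proposition A.2.2 of the appendix. The module $T$ is contained in a free module, so it has no nonzero divisible submodule. By 5.2, $\Phi$ is analytic, and (ii) follows from 2.3.6(ii).

Now let $\mathcal C$ be a reduced functor. Choose $e_i,\lambda_i,\gamma_i$ over $R$. By 6.1, $\kappa$ and $\Phi$ are defined over every $R'$, and they are natural in $R'$. The first part of the proof applies to $R$, giving a formal group $G$. It also applies to $R_0=R[b_1,b_2,\dots]$, which is additively a direct sum of copies of $R$.

Take $\ell_1,\ell_2$ defined over $R$. Then $\Phi(\ell_1x,\ell_2x)$ is given by the same power series over $R_0$ as over $R$, because the coefficients $c_u$ are read off from arcs defined over $R$. Every point of $(tR'[[t]])^d$ is the image of a point over $R_0$ under a homomorphism $R_0\to R'$. So this series gives $\Phi(\ell_1x,\ell_2x)$ over every $R'$. Every pair of polynomial arcs over $R'$ has the form $(\ell_1x,\ell_2x)$. By continuity, $\Phi$ is the group law of $G$ over every $R'$. So $\kappa$ is an isomorphism from the curve functor of $G$ to $\mathcal C$. ∎

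The following example completes the proof of Theorem C.

6.3. **Example.** Suppose that $R$ has a nonzero divisible subgroup. Then there is a nonzero additive map $\varepsilon:\mathbf Q\to R$. For $x=\sum x_mt^m$ and $y=\sum y_nt^n$ in $M$ put

$$B(x,y)=\sum_{m,n}\varepsilon\Bigl(\frac n{m+n}\Bigr)x_my_nt^{m+n}.$$

This is the image of $\int_0^tx\,dy\in(R\otimes\mathbf Q)[[t]]$ under the $R$-linear map $a\otimes c\mapsto a\varepsilon(c)$. So $B$ is biadditive, and $B(x\circ\varphi,y\circ\varphi)=B(x,y)\circ\varphi$ by the chain rule.

Let $C=M^3$, filtered by the $(M_n)^3$, with componentwise substitution and the product

$$(x,y,w)(x',y',w')=(x+x',\,y+y',\,w+w'+B(x,y')).$$

The same formulas over all $R'$ define a reduced functor with reparametrizations. So $C$ is smooth by 6.1.

For $\gamma=(t,0,0)$ and $\delta=(0,t,0)$, the commutator of $\gamma(t^m)$ and $\delta(t^n)$ is $(0,0,\varepsilon(n/(m+n))t^{m+n})$. If $C$ were isobaric, its class in $C_{m+n}/C_{m+n+1}=T$ would be that of $\mathbf L_{1,1}(\gamma,\delta)$, for all $m,n$. Then $\varepsilon$ would be constant on the rationals between $0$ and $1$, which forces $\varepsilon=0$. So $C$ is not the group of curves of a formal group, and both (ii) and (iii) fail.

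6.4. **Remark.** In Theorem C(ii) it is not enough to impose (1.9) for bounded $k$. Let $R$ be the field of $p$ elements and let $q>1$ be a power of $p$. For $\varphi\ne0$ let $v(\varphi)$ be the exponent of $2$ in the order of $\varphi$, and put $v(0)=0$. The formula

$$(x,y)(\varphi)=\bigl(x\circ\varphi,\ y\circ\varphi+v(\varphi)(x\circ\varphi)^q\bigr)$$

makes the additive group $M^2$ a reduced group with reparametrizations.

Cross effects are now alternating sums over subsets. Let $n_k$ be the largest $n_j$, and pair each subset $S$ not containing $k$ with $S\cup\{k\}$. The terms involving $v$ then contribute an element of $M_{qn_k}$. So (1.9) holds for $k\le q$.

For $k=q+1$ take $\gamma=(t,0)$ and $\varphi_j=t^{n_j}$, with large consecutive $n_1<\cdots<n_k$ and $n_k\equiv2\bmod4$. The coefficient of $t^{qn_k}$ in the second component of the cross effect is $\pm(v(\varphi_k)-v(\varphi_{k-1}))=\pm1$. Since $qn_k<\sum n_j$, (1.9) fails.

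## Appendix

A.1. *Cubes in a filtered group.*

Let $C$ be a complete filtered group satisfying (2.3.2), and put $C_0=C$. Fix positive integers $n_1,\dots,n_k$. For $S\subset\{1,\dots,k\}$ put $n(S)=\sum_{j\in S}n_j$. Order the subsets as in (1.8), with $\emptyset$ first; this order extends inclusion.

Consider the $C$-valued functions on the set of subsets $E$ of $\{1,\dots,k\}$. For $g\in C$, let $g^S$ be the function with value $g$ if $S\subset E$ and value $1$ otherwise. Every function $c$ is uniquely an ordered product

$$c=\prod_S(g_S)^S,\tag{A.1.1}$$

because $g_E$ is the last factor of $c(E)=\prod_{S\subset E}g_S$. The *coordinates* $g_S$ are words in the values of $c$. In particular they lie in $C_m$ if all the values do.

A *cube* is an element of the group $Q$ generated by the $g^S$ with $g\in C_{n(S)}$.

A.1.2. **Lemma.** *A function is a cube if and only if $g_S\in C_{n(S)}$ for all $S$. Hence a limit of cubes is a cube.*

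Proof. We have $[g^S,h^{S'}]=[g,h]^{S\cup S'}$, and for generators of $Q$ this is again a generator, by (2.3.2). Since $S\cup S'$ does not precede $S'$, the subgroup $Q_S$ generated by the generators with index $\ge S$ is normal in $Q$. So each element of $Q_S$ is some $g^S$, $g\in C_{n(S)}$, times an element of the next such subgroup. Descending induction on $S$ gives the result. ∎

In the additive groups $M^d$ and $tT[[t]]$, the cubes are the functions $E\mapsto\sum_{S\subset E}x_S$ with $x_S$ divisible by $t^{n(S)}$.

A.2. *The group law of a smooth group.*

Let $C$ be a reduced smooth group with reparametrizations.

A.2.1. **Lemma.** *A function $x$ with values in $tT[[t]]$ is a cube if and only if $\kappa(x)$ is a cube in $C$.*

Proof. First let $E\mapsto\sum_{S\subset E}\psi_S$ be a cube in $M$, and let $\gamma\in C$. List the subsets as $S_1,S_2,\dots$ and put $\varphi_j=\psi_{S_j}$. For a nonempty set $D$ of indices let $S(D)=\bigcup_{j\in D}S_j$. By (1.8),

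$$\gamma\Bigl(\sum_{S\subset E}\psi_S\Bigr)=\prod_{D:\ S(D)\subset E}\gamma[\varphi_D].$$

As a function of $E$ this is $\prod_D\gamma[\varphi_D]^{S(D)}$. By (1.9), $\gamma[\varphi_D]\in C_{n(S(D))}$, so it is a cube. Hence if $x$ is a cube, so is each $\gamma_i(\lambda_ix)$, and so is $\kappa(x)$ by A.1.2.

Conversely let $c$ be a cube in $C$. Suppose that we have a cube $x$ with $\kappa(x)\equiv c\bmod C_m$; for $m=1$ take $x=0$. Then $\kappa(x)^{-1}c$ is a cube with values in $C_m$. Its coordinates $g_S$ lie in $C_m\cap C_{n(S)}$. So their classes $v_S\in C_m/C_{m+1}=T$ vanish when $n(S)>m$. Therefore

$$y(E)=t^m\sum_{S\subset E}v_S$$

is a cube, and $\kappa(x+y)\equiv c\bmod C_{m+1}$ by 2.3.4. In the limit, $\kappa^{-1}(c)$ is a cube. ∎

A.2.2. **Proposition.** *For linear maps $\ell_1,\ell_2:R^d\to T$, the map $F(x)=\Phi(\ell_1x,\ell_2x)$ is smooth.*

Proof. Let $h_j\in(M_{n_j})^d$. The function $\xi(E)=x+\sum_{j\in E}h_j$ is a cube in $M^d$, so $\ell_1\xi$ and $\ell_2\xi$ are cubes in $tT[[t]]$. By A.2.1, $\kappa(\ell_1\xi)\kappa(\ell_2\xi)$ is a cube in $C$. By A.2.1 again, $F(\xi)$ is a cube. Its last coordinate is $\Delta_{h_1}\cdots\Delta_{h_k}F(x)$, which is therefore divisible by $t^{n_1+\cdots+n_k}$. ∎
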